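\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,paralist}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\define}[1]{{\bfseries\itshape #1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\py}{py}
\DeclareMathOperator{\qp}{qp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Pythagoras Numbers and Quadratic Persistence]{Pythagoras Numbers and
  Quadratic Persistence\\ by Elementary Methods}
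\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give short proofs of the five main theorems of Blekherman, Sinn, Smith,
  and Velasco on the Pythagoras number and the quadratic persistence of a
  projective variety.  The homological upper bounds come from a single
  Lagrange multiplier.  The classification of varieties with almost-maximal
  quadratic persistence, previously deduced from Green's $K_{p,1}$-Theorem,
  comes from the fact that five points determine a conic.  This argument
  needs no Cohen--Macaulay hypothesis when the degree exceeds the codimension
  by at least three, and it yields Green's theorem as a corollary.
\end{abstract}

\maketitle

\addtocounter{section}{1}

\noindent
The number of squares needed to represent a quadratic form on a real variety
is controlled, to a large extent, by complex geometry.  Blekherman, Sinn,
Smith, and Velasco~\cite{BSSV} make this precise in five theorems, which
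culminate in a classification of the varieties needing the fewest squares.
Our aim is to derive all five from textbook facts.  We keep the numbering of
their theorems.

Let $X \subseteq \PP^n$ be a real or complex subvariety with saturated ideal
$I_X$ in the polynomial ring $S$, and set $R \coloneqq S/I_X$.  When $X$ is
real, its \define{Pythagoras number} $\py(X)$ is the least $r$ for which each
sum of squares of elements in $R_1$ can be rewritten with $r$ squares.  If
$F_\bullet$ is the minimal free resolution of $R$, then the
\define{Green--Lazarsfeld index} $a(X)$ is the supremum of the integers
$m \geqslant 0$ such that $F_i$ is generated in degree $i+1$ for all
$1 \leqslant i \leqslant m$.  The variety is \define{$2$-regular} when
$a(X) = \infty$.  The first theorem collects the upper bounds.

\begin{theorem}
  \label{t:1}
  Let $X \subseteq \PP^n$ be a real subvariety whose real points span $\PP^n$.
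  \begin{compactenum}[\upshape i.]
  \item If $(I_X)_2 \neq 0$, then $\binom{\py(X)+1}{2} < \dim_\RR R_2$.
  \item We have $\py(X) \leqslant n + 1 - \min\{a(X), \codim(X)\}$.
  \item If $X'$ is a real $2$-regular variety containing $X$, then
    $\py(X) \leqslant 1 + \dim(X')$.
  \end{compactenum}
\end{theorem}

\noindent
The hypothesis in part~\emph{i} is that of Theorem~2.1 in \cite{BSSV}.  It is
necessary, because equality holds when $(I_X)_2 = 0$.

For a complex subvariety $X$, the \define{quadratic persistence} $\qp(X)$ is
the least number of points of $X$ from which one can project so that the image
lies on no quadric.  Let $\ell(X)$ be the largest $j$ such that
$\Tor_j^S(R,\CC)_{j+1} \neq 0$, or zero if there is none.  The next two
theorems compare quadratic persistence with syzygies and with sums of squares.

\begin{theorem}
  \label{t:2}
  Every non-degenerate irreducible complex subvariety $X \subseteq \PP^n$
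  satisfies $\qp(X) \geqslant \ell(X)$.
\end{theorem}

\begin{theorem}
  \label{t:3}
  Every non-degenerate irreducible totally-real subvariety $X \subseteq \PP^n$
  satisfies $\py(X) \geqslant n + 1 - \qp(X) \geqslant 1 + \dim(X)$.
\end{theorem}

The classification describes the two smallest values that this bound allows.

\begin{theorem}
  \label{t:4}
  If $X \subseteq \PP^n$ is non-degenerate, irreducible, and totally real,
  then these three conditions are equivalent:
  \begin{compactenum}[\upshape a.]
  \item $\qp(X) = \codim(X)$;
  \item $\py(X) = 1 + \dim(X)$;
  \item $\deg(X) = 1 + \codim(X)$.
  \end{compactenum}
\end{theorem}

\begin{theorem}
  \label{t:5}
  Let $X \subseteq \PP^n$ be non-degenerate, irreducible, totally real, and
  not of minimal degree.  In the case $\deg(X) = 2 + \codim(X)$, assume also
  that $X$ is arithmetically Cohen--Macaulay.  These three conditions are
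  equivalent:
  \begin{compactenum}[\upshape a.]
  \item $\qp(X) = \codim(X) - 1$;
  \item $\py(X) = 2 + \dim(X)$;
  \item $\deg(X) = 2 + \codim(X)$, or $X$ has codimension one in a variety of
    minimal degree.
  \end{compactenum}
\end{theorem}

\noindent
The exclusion of minimal degree is implicit in \cite{BSSV} and explicit in
\cite{HJP}; see Example~\ref{e:hyp}.  Theorem~\ref{t:5} is stronger than the
original, which assumes the Cohen--Macaulay property in every degree.  For
varieties of codimension $c \geqslant 3$, Han, Jung, and Park~\cite{HJP}
remove that assumption except when $c \geqslant 4$ and
$c+3 \leqslant \deg(X) \leqslant 2c+2$, a range that they leave open.  Our
proof treats all degrees at least $c+3$ at once.

\subsection*{Comparison with Earlier Proofs}

The largest saving is in the classification.  The route in \cite{BSSV} passes
through a convexity theorem for the number of quadrics surviving successive
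projections, the classification of varieties with quadratic deficiency at most
one, an analogue of the Strong Castelnuovo Lemma, the lifting of syzygies from
a linear section, and Green's $K_{p,1}$-Theorem~\cite{Gre,NP}.  The extension
in \cite{HJP} builds on these results and adds partial elimination ideals and
a real form of Green's theorem.  We use none of them.  Instead, we show that
the quadrics singular at $c-2$ out of $c$ general points span a space that
does not change when one point is exchanged.  This space therefore depends
only on $X$, and its zero locus supplies the variety of minimal degree
together with its real structure.  Recognizing such a variety from the
rational normal curves in its linear sections is a classical idea of
Castelnuovo.  We have not found the exchange argument in the literature.

The homological upper bounds are proved in \cite{BSSV} by Hilbert's
connectedness method~\cite{Hil,BPSV,CPSV}, which requires control of a
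discriminant and a branch locus.  We replace it with a minimization along one
line, made regular by Sard's Theorem.  This has close relatives.  Following a
general line is the idea of the restricted-path algorithm in \cite{BSVZ}.  The
multiplier and its second-order condition appear in the analysis of boundary
hypersurfaces in \cite{BDS} and in Section~4.1 of \cite{ZCWZN}, where
basepoints and linear dependence are ruled out as they are here.  The
treatment of linear dependence goes back to Burer and Monteiro~\cite{BM}.  Our
formulation needs no semi-algebraic dimension theory and applies unchanged to
singular or reducible varieties.

For Theorem~\ref{t:2}, we apply the product rule from Lemma~4.4 in \cite{BSSV}
directly to a Koszul cycle, which removes the Bernstein--Gelfand--Gelfand
correspondence and the induction.  This is an instance of the projection of
syzygies due to Ehbauer and Aprodu; see Chapter~2 in \cite{AN}.  We claim no
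novelty for part~\emph{i} of Theorem~\ref{t:1} or for Theorem~\ref{t:3}, where
we include the short arguments of \cite{Bar} and \cite{BSSV} for completeness.

\subsection*{Organization}

Section~\ref{s:py} contains the upper bounds.  Section~\ref{s:qp} establishes
the lower bound and the classification.  Section~\ref{s:res} proves
Theorem~\ref{t:2} and recovers Green's theorem.

\subsection*{Conventions}

Varieties are reduced, but may be reducible.  We always write
$d \coloneqq \dim(X)$ and $c \coloneqq \codim(X) = n-d$, and we evaluate forms
at a point by choosing a representative vector.  A variety is non-degenerate
if it spans $\PP^n$.  It has \define{minimal degree} if it is also irreducible
and has degree $c+1$; this includes $\PP^n$ itself.  A real variety is
\define{totally real} if its real points are Zariski dense in its
complexification.  If such a variety is irreducible, then so is its
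complexification, to which $\qp(X)$ refers.

Besides Sard's Theorem, invariance of domain, and basic commutative and
homological algebra, we use three classical facts about complex varieties.
\begin{compactenum}[\upshape (F1)]
\item A general hyperplane section of a non-degenerate irreducible variety of
  dimension at least two is irreducible, spans the hyperplane, and has the
  same degree.  For a curve $X$, it consists of $\deg(X)$ points that span the
  hyperplane and are in linearly general position there; see Lecture~18 in
  \cite{Har} and Section~III.1 in \cite{ACGH}.
\item For $c \geqslant 2$, any $c+3$ points in linearly general position in
  $\PP^c$ lie on a rational normal curve $C$; see Theorem~1.18 in \cite{Har}.
  The space $(I_C)_2$ has dimension $\binom{c}{2}$ and cuts out $C$, and
  projecting $C$ from $c-2$ of its points gives a smooth conic.
\item A variety of minimal degree is $2$-regular; see \cite{EG}.
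\end{compactenum}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounding the Pythagoras number from above}
\label{s:py}

\noindent
In this section, $X \subseteq \PP^n$ is a real subvariety whose real points
span $\PP^n$, so $R_1 = S_1$.  Let $\Sigma_k$ be the image of the map
$\sigma_k \colon R_1^k \to R_2$ given by
$\sigma_k(g) \coloneqq g_1^2 + \dotsb + g_k^2$, and let
$\Sigma_X \coloneqq \bigcup_k \Sigma_k$.  The sum of the values of
$\sigma_k(g)$ at $n+1$ independent real points of $X$ is a positive-definite
quadratic form in $g$.  Hence, $\sigma_k$ is proper and the cone $\Sigma_k$ is
closed.  The differential of $\sigma_k$ at $g$ is
$h \mapsto 2\sum_i g_i h_i$, and its image is $W R_1$, where $W$ is the span
of $g_1, \dotsc, g_k$.

\subsection*{A bound from Lagrange multipliers}

A subspace $W \subseteq R_1$ is \define{basepoint-free} if its elements have
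no common zero in $X(\CC)$.  The following criterion is Theorem~2.2 in
\cite{BSSV}.

\begin{theorem}
  \label{t:series}
  Let $d < k \leqslant n+1$.  If $W R_1 = R_2$ for every basepoint-free
  subspace $W \subseteq R_1$ of dimension $k$, then $\py(X) \leqslant k$.
\end{theorem}

\begin{proof}
  A general $k$-tuple of linear forms is independent and has no common zero on
  $X$, so $\sigma_k$ is a submersion there and $\Sigma_k$ has an interior
  point $e$.  Define $\Phi \colon R_1^k \times \RR \to R_2$ by
  $\Phi(g,t) \coloneqq \sigma_k(g) - t e$.  The convex cone $\Sigma_X$ has
  nonempty interior, so Sard's Theorem shows that the regular values of $\Phi$
  are dense in it.  As $\Sigma_k$ is closed, it is enough to prove that each
  regular value $f \in \Sigma_X$ lies in $\Sigma_k$.

  We have $f + te \in \Sigma_k$ for all large $t$.  Let $t_0$ be the least
  nonnegative number with this property, and suppose that $t_0 > 0$.  Write
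  $f + t_0 e = \sigma_k(g)$ and let $W$ be the span of $g_1, \dotsc, g_k$.  On
  the manifold $M \coloneqq \Phi^{-1}(f)$, the function $t$ has a local
  minimum at $(g,t_0)$.  Thus, $s = 0$ on the tangent space
  $\{ (h,s) \mid 2 \sum_i g_i h_i = s e \}$, which means that
  $e \notin W R_1$.  Since $f$ is a regular value, we obtain
  \[
    R_2 = W R_1 \oplus \RR e \, .
  \]
  Let $\lambda \colon R_2 \to \RR$ be the coefficient of $e$.  Both $e$ and
  $f$ are sums of squares, with $\lambda(e) = 1$ and $\lambda(f) = -t_0$, so
  $\lambda$ takes both signs on squares.  Because $W R_1 \neq R_2$, the
  hypothesis leaves two cases.

  Suppose that $W$ has a basepoint $p \in X(\CC)$.  For all $x, y \in R_1$, we
  then have $x(p) \, y(p) = \lambda(xy) \, e(p)$.  It follows that
  $e(p) \neq 0$ and
  $\lambda(x^2) \, \lambda(y^2) = \lambda(xy)^2 \geqslant 0$, so $\lambda$
  cannot take both signs on squares.

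  Suppose instead that $g_1, \dotsc, g_k$ are linearly dependent.  An
  orthogonal change of the tuple preserves $\sigma_k(g)$ and $W$, so we may
  assume that $g_k = 0$.  Choose $y \in R_1$ with $\lambda(y^2) < 0$.  The
  vector $\bigl( (0, \dotsc, 0, y), 0 \bigr)$ is tangent to $M$ at $(g,t_0)$,
  so it is the initial velocity of a smooth curve
  $\bigl( g + u(\varepsilon), t(\varepsilon) \bigr)$ in $M$.  Applying
  $\lambda$ to the equation
  $\sigma_k \bigl( g + u(\varepsilon) \bigr) = f + t(\varepsilon) \, e$ gives
  \[
    t(\varepsilon) - t_0 = \lambda \bigl( \sigma_k(u(\varepsilon)) \bigr) =
    \varepsilon^2 \lambda(y^2) + O(\varepsilon^3) \, ,
  \]
  which contradicts local minimality.  We conclude that $t_0 = 0$.
\end{proof}

\subsection*{Linear series that generate all quadrics}

We check the hypothesis of Theorem~\ref{t:series} in two situations.  The
first is Theorem~6 in \cite{BSV}, which we prove by restricting a resolution
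as in \cite{EGHP}.

\begin{lemma}
  \label{l:index}
  If $W \subseteq R_1$ is basepoint-free of codimension $m \leqslant a(X)$,
  then $W R_1 = R_2$.
\end{lemma}

\begin{proof}
  We may assume that $m > 0$.  The zero locus $L \cong \PP^{m-1}$ of $W$ is
  disjoint from $X$.  Off $X$, the sheafification of $F_\bullet$ is a finite
  exact sequence of vector bundles, so it splits locally and stays exact on
  $L$.  Twisting by $2$ gives an exact sequence
  \[
    \dotsb \longrightarrow E_2 \longrightarrow E_1 \longrightarrow E_0 =
    (I_X)_2 \otimes \mathcal{O}_L \longrightarrow \mathcal{O}_L(2)
    \longrightarrow 0
  \]
  in which $E_i$ is a sum of copies of $\mathcal{O}_L(-i)$ for $i < m$.  We
  have $H^i(E_i) = 0$ for all $i \geqslant 1$: by the cohomology of line
  bundles on $\PP^{m-1}$ when $i < m$, and by dimension otherwise.  If $K_i$
  is the kernel of the map leaving $E_i$, then we get injections
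  $H^1(K_0) \hookrightarrow H^2(K_1) \hookrightarrow \dotsb$, so
  $H^1(K_0) = 0$.  Hence, $(I_X)_2$ surjects onto
  $H^0 \bigl( \mathcal{O}_L(2) \bigr) = S_2 / W S_1$, as required.
\end{proof}

The second is a special case of Stanley's criterion~\cite{Sta} for a graded
domain to be Gorenstein.  With Theorem~\ref{t:series}, it recovers Theorem~3.5
in \cite{CPSV}.

\begin{lemma}
  \label{l:acm}
  Assume that $R$ is a Cohen--Macaulay domain and $\deg(X) = c+2$.  If
  $W \subseteq R_1$ is basepoint-free of dimension $d+2$, then $W R_1 = R_2$.
\end{lemma}

\begin{proof}
  A general hyperplane $W_0 \subset W$ is basepoint-free, so $R$ is a graded
  free module of rank $c+2$ over $T \coloneqq \Sym(W_0)$.  The Hilbert
  function of $R / W_0 R$ starts with $1, c$ and sums to $c+2$.  Hence, $R$
  has a $T$-basis $1, y_1, \dotsc, y_c, z$ with $\deg(y_i) = 1$ and
  $\deg(z) = 2$, and we may take $y_1 \in W$.  Let $\tau \colon R \to T$ be
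  the coefficient of $z$.  The pairing $(u,v) \mapsto \tau(uv)$ is
  non-degenerate, because $R \otimes_T \operatorname{Frac}(T)$ is a field.
  The first row and column of its matrix are $(0, \dotsc, 0, 1)$, so its
  determinant is $-\det [\tau(y_i y_j)]$.  Thus, $\tau(y_1 y_j) \neq 0$ for
  some $j$, and $y_1 y_j$ spans the line $R_2 / W_0 R_1$.
\end{proof}

\subsection*{The dimension count}

The remaining bound follows from an argument of Barvinok~\cite{Bar}.

\begin{proposition}
  \label{p:convex}
  If $(I_X)_2 \neq 0$ and $r \coloneqq \py(X)$, then
  $\binom{r+1}{2} < \dim_\RR R_2$.
\end{proposition}

\begin{proof}
  Consider a positive-semidefinite form $A \in \Sym^2 W$ of rank
  $r = \dim W$, where $W \subseteq S_1$.
  \begin{equation}
    \tag{$*$}
    \text{If the class of $A$ is not in $\Sigma_{r-1}$, then
      $(I_X)_2 \cap \Sym^2 W = 0$.}
  \end{equation}
  Indeed, for a nonzero $q$ in this intersection, the line $A + \RR q$ would
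  meet the boundary of the positive-semidefinite cone in $\Sym^2 W$, where the
  rank is less than $r$.  Choose $A = g_1^2 + \dotsb + g_r^2$ with class
  outside $\Sigma_{r-1}$, and let $W$ be the span of the $g_i$.  From $(*)$,
  we get $W \neq S_1$ and $\binom{r+1}{2} \leqslant \dim R_2$.

  Suppose that equality holds, so $\Sym^2 W \cong R_2$.  Evaluation at
  independent real points shows that $\dim R_2 \geqslant n+1 > r$, whence
  $r \geqslant 2$.  Choose $g_0 \in S_1 \setminus W$ so small that the class
  $f$ of $A + g_0^2$ is still outside the closed set $\Sigma_{r-1}$, and set
  $V \coloneqq W + \RR g_0$.  The representatives of $f$ in $\Sym^2 V$ form an
  affine space of dimension $r+1$.  The positive-semidefinite ones form a
  convex set $G$, which is compact because $\sigma_{r+1}$ is proper and which
  has $A + g_0^2$ in its interior.  Thus, $\partial G$ is an $r$-sphere of
  forms having rank exactly $r$.  Taking kernels gives a continuous map
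  $\partial G \to \PP^r(\RR)$.  It is injective by $(*)$, since two forms with
  the same kernel lie in $\Sym^2 W'$ for a common hyperplane $W' \subset V$.
  By invariance of domain and compactness, it is a homeomorphism.  This is
  impossible for $r \geqslant 2$, as only the sphere is simply connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}]
  Part~\emph{i} is Proposition~\ref{p:convex}.  For part~\emph{ii}, use
  Lemma~\ref{l:index} with $m \coloneqq \min\{a(X), c\}$ and
  Theorem~\ref{t:series} with $k \coloneqq n+1-m$.  For part~\emph{iii},
  applying part~\emph{ii} to $X'$ gives $\py(X') \leqslant 1 + \dim(X')$.
  Every sum of squares on $X$ is the restriction of one on $X'$, so
  $\py(X) \leqslant \py(X')$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quadratic persistence via linear sections}
\label{s:qp}

\noindent
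We now study a non-degenerate irreducible complex subvariety
$X \subseteq \PP^n$ by projecting a general finite linear section to a point,
a line, and a plane.  The first two projections bound the quadratic
persistence, and the third gives the classification.

\subsection*{Singular quadrics}

For a finite set or tuple $\Gamma$ of points in $X$, put
\[
  Q_\Gamma \coloneqq \{ q \in (I_X)_2 \mid \text{$\nabla q(p) = 0$ for all $p$
    in $\Gamma$} \} \, .
\]
A quadratic form is pulled back under the projection from $\Gamma$ exactly
when it is singular at the points of $\Gamma$.  Therefore, $\qp(X)$ is the
least $k$ such that $Q_\Gamma = 0$ for some $\Gamma \in X^k$.  In particular,
$X \subseteq Y$ implies that $\qp(X) \geqslant \qp(Y)$.

\begin{lemma}
  \label{l:open}
  If $k \geqslant \qp(X)$, then $Q_\Gamma = 0$ for all $\Gamma$ in a dense
  open subset of $X^k$.
\end{lemma}

\begin{proof}
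  The condition says that the linear map
  $q \mapsto \bigl( \nabla q(p) \bigr)_{p \in \Gamma}$ is injective on
  $(I_X)_2$, so it is open.  It holds somewhere, and $X^k$ is irreducible.
\end{proof}

No nonzero quadric in $I_X$ vanishes on a hyperplane, for it would factor and
$X$ would be degenerate.  Applying this remark and (F1) to $d$ successive
general hyperplane sections, we find a dense open set $\Omega$ of $c$-planes
$\Lambda \subseteq \PP^n$ with two properties:
\begin{compactitem}
\item restriction to $\Lambda$ is injective on $(I_X)_2$;
\item $X \cap \Lambda$ consists of $\deg(X)$ points that span $\Lambda$ and
  are in linearly general position.
\end{compactitem}
Let $\Lambda \in \Omega$ and let $\Gamma \subset X \cap \Lambda$ have $c-j$
elements.  Projection from $\Gamma$ sends the rest of $X \cap \Lambda$ to
$\deg(X) - c + j$ points in linearly general position in $\PP^j$.  Hence,
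\begin{equation}
  \tag{$\dagger$}
  \text{restriction embeds $Q_\Gamma$ in the space of quadrics on $\PP^j$
    through these points.}
\end{equation}

\begin{lemma}
  \label{l:bound}
  We have $\qp(X) \leqslant c$, and $\qp(X) \leqslant c-1$ unless $X$ has
  minimal degree.
\end{lemma}

\begin{proof}
  A nonzero quadratic form does not vanish on $\PP^0$ and does not vanish at
  three points of $\PP^1$.  Apply $(\dagger)$ with $j = 0$ and, when
  $\deg(X) \geqslant c+2$, with $j = 1$.
\end{proof}

\subsection*{Five points and a conic}

The case $j = 2$ gives the central result of the paper.

\begin{theorem}
  \label{t:conic}
  If $\deg(X) \geqslant c+3$ and $\qp(X) \geqslant c-1$, then $X$ lies on a
  variety $Y$ of minimal degree and dimension $d+1$.  When $X$ is totally
  real, one may take $Y$ to be defined over $\RR$.
\end{theorem}

\begin{proof}
  For $c = 1$, take $Y = \PP^n$.  Assume that $c \geqslant 2$.  Let
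  $U \subseteq X^{c+1}$ be the nonempty open set of tuples that span a member
  of $\Omega$.  For a set $P$ of $c$ points in $X$, define
  \[
    Q(P) \coloneqq \sum_{\Gamma \subset P, \; |\Gamma| = c-2} Q_\Gamma
    \;\subseteq\; (I_X)_2 \, .
  \]

  We first compute the restriction of this space.  Let
  $p = (p_0, \dotsc, p_c) \in U$ span $\Lambda$.  By (F2), there is a rational
  normal curve $C \subset \Lambda$ through $p_0, \dotsc, p_c$ and two further
  points of $X \cap \Lambda$.  Let $P$ be any $c$-element subset of
  $\{p_0, \dotsc, p_c\}$ and let $\Gamma = P \setminus \{p_i, p_j\}$ have
  $c-2$ elements.  Since $\qp(X) > c-2$, there is a nonzero
  $q_{ij} \in Q_\Gamma$.  By $(\dagger)$, it defines a plane conic through the
  images of the five chosen points outside $\Gamma$.  The projection of $C$
  from $\Gamma$ is a smooth conic through the same five points, so the two
  conics coincide.  Thus, every element of $Q_\Gamma$ vanishes on $C$.
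  Moreover, $q_{ij}$ does not vanish on the line through $p_i$ and $p_j$,
  because a smooth conic contains no line.  It does vanish on the line through
  any other pair in $P$, because it is zero at both points and singular at one
  of them.  The $\binom{c}{2}$ quadrics $q_{ij}|_\Lambda$ are therefore
  linearly independent, and (F2) gives
  \[
    Q(P)|_\Lambda = (I_C)_2 \, ,
  \]
  where $I_C$ is the ideal of $C$ in $\Lambda$.

  We next exchange points.  The curve $C$ was chosen before $P$, and
  restriction to $\Lambda$ is injective on $(I_X)_2$.  Hence, $Q(P)$ is the
  same for all $c$-element subsets $P$ of $\{p_0, \dotsc, p_c\}$; call it
  $Q(p)$.  Two tuples in $U$ that differ in one entry share such a subset, so
  they give the same space.  For fixed $p \in U$, consider the tuples $p'$
  such that $(p'_0, \dotsc, p'_i, p_{i+1}, \dotsc, p_c) \in U$ for all
  $0 \leqslant i \leqslant c$.  They form a Zariski-open neighbourhood of $p$,
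  and changing one entry at a time shows that $Q(p') = Q(p)$ on it.  As $U$ is
  irreducible, the space $Q \coloneqq Q(p)$ does not depend on $p$.

  Finally, let $Z \supseteq X$ be the zero set of $Q$.  Every
  $\Lambda \in \Omega$ is spanned by a tuple in $U$, so $Z \cap \Lambda$ is a
  rational normal curve.  Since $\Lambda$ has codimension $d$, we see that
  $\dim(Z) = d+1$.  Let $Y$ be an irreducible component of this dimension.
  For general $\Lambda$, the section $Y \cap \Lambda$ is a curve of degree
  $\deg(Y)$ inside the irreducible curve $Z \cap \Lambda$.  Hence,
  $Y \cap \Lambda = Z \cap \Lambda$ and $\deg(Y) = c = 1 + \codim(Y)$.  A
  general $\Lambda$ thus misses $Z \setminus Y$, so
  $\dim(Z \setminus Y) < d$.  It follows that $Y$ contains $X$, that $Y$ has
  minimal degree, and that $Y$ is the only component of $Z$ having dimension
  $d+1$.  When $X$ is totally real, the set $U$ contains a real tuple, so $Q$
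  and $Y$ are stable under complex conjugation.
\end{proof}

\subsection*{Consequences for sums of squares}

We return to a non-degenerate irreducible totally-real subvariety $X$.

\begin{proof}[Proof of Theorem~\ref{t:3}]
  Set $k \coloneqq \qp(X)$.  By Lemma~\ref{l:open}, some real tuple
  $\Gamma \in X^k$ has $Q_\Gamma = 0$.  Let $w_1, \dotsc, w_m$ be a basis for
  the real linear forms vanishing on $\Gamma$, so $m \geqslant n+1-k$.
  Suppose that $\sum_{i=1}^m w_i^2 = \sum_{i=1}^r g_i^2$ in $R_2$.  Each $g_i$
  must vanish at the real points of $\Gamma$, so the difference of the two
  sides in $S_2$ lies in $Q_\Gamma = 0$.  Comparing ranks gives
  $r \geqslant m$.  The second inequality is the bound $k \leqslant c$ from
  Lemma~\ref{l:bound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:4}]
  Lemma~\ref{l:bound} shows that \emph{a} implies \emph{c}.  Given \emph{c},
  fact (F3) and part~\emph{iii} of Theorem~\ref{t:1} yield
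  $\py(X) \leqslant d+1$, so Theorem~\ref{t:3} gives \emph{b}.  Given
  \emph{b}, both inequalities in Theorem~\ref{t:3} are equalities, which gives
  \emph{a}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:5}]
  Theorem~\ref{t:3} and Lemma~\ref{l:bound} give
  \[
    \py(X) \geqslant n + 1 - \qp(X) \geqslant d + 2 \, ,
  \]
  so the bound $\py(X) \leqslant d+2$ implies both \emph{a} and \emph{b}.  In
  particular, \emph{b} implies \emph{a}.  If $\deg(X) = c+2$, then
  Lemma~\ref{l:acm} and Theorem~\ref{t:series} supply this bound, and all
  three conditions hold.

  Assume that $\deg(X) \geqslant c+3$.  Given \emph{a}, Theorem~\ref{t:conic}
  provides a real variety of minimal degree and dimension $d+1$ containing
  $X$.  This proves \emph{c}, and \emph{b} follows from (F3) and
  part~\emph{iii} of Theorem~\ref{t:1}.  Given \emph{c}, let $Y$ be a
  possibly non-real variety of minimal degree and codimension $c-1$ containing
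  $X$.  By (F3), the number $\ell(Y)$ is the projective dimension of $S/I_Y$,
  which is at least $\codim(Y)$.  Theorem~\ref{t:2}, whose proof below uses
  only Lemma~\ref{l:open}, gives
  $\qp(X) \geqslant \qp(Y) \geqslant \ell(Y) \geqslant c-1$.  Together with
  Lemma~\ref{l:bound}, this proves \emph{a}.
\end{proof}

\begin{example}[The hypotheses in Theorem~\ref{t:5}]
  \label{e:hyp}
  The twisted cubic has codimension one in a quadric surface, but its
  quadratic persistence equals its codimension by Theorem~\ref{t:4}.  Thus,
  varieties of minimal degree must be excluded.  A general real projection of
  the Veronese surface to $\PP^4$ has degree $c+2 = 4$ and lies on no quadric,
  so its quadratic persistence is $c-2$.  Thus, the Cohen--Macaulay hypothesis
  cannot simply be dropped in degree $c+2$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
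\section{Singular quadrics from linear syzygies}
\label{s:res}

\noindent
To finish, we show that evaluating a linear syzygy at points of $X$ produces a
quadric singular at all of those points.

\begin{proof}[Proof of Theorem~\ref{t:2}]
  We may assume that $k \coloneqq \ell(X) - 1$ is nonnegative.  Since
  $(I_X)_1 = 0$, the Koszul complex identifies the nonzero space
  $\Tor_{k+1}^S(R,\CC)_{k+2} \cong \Tor_k^S(I_X,\CC)_{k+2}$ with the kernel of
  \[
    \textstyle \bigwedge^k S_1 \otimes (I_X)_2 \longrightarrow
    \bigwedge^{k-1} S_1 \otimes (I_X)_3 \, .
  \]
  If $k = 0$, then $(I_X)_2 \neq 0$ and $\qp(X) \geqslant 1$.  Otherwise, view
  a nonzero element of the kernel as a function $\phi(v_1, \dotsc, v_k; x)$ of
  vectors in $\CC^{n+1}$ that is alternating multilinear in the $v_i$ and is a
  quadric in $I_X$ as a function of $x$.  Lying in the kernel means that
  $\phi(x, v_2, \dotsc, v_k; x) = 0$ identically.  Differentiating this
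  identity at $x = p$ in a direction $y$ gives
  \[
    \phi(y, v_2, \dotsc, v_k; p) + \tfrac{d}{dt} \big|_{t=0} \,
    \phi(p, v_2, \dotsc, v_k; p + ty) = 0 \, .
  \]
  For $p \in X$, the first term vanishes, so the quadric
  $\phi(p, v_2, \dotsc, v_k; \,\cdot\,)$ is singular at $p$.  By alternation,
  we have $\phi(\Gamma; \,\cdot\,) \in Q_\Gamma$ for every $\Gamma \in X^k$.
  Since $X$ spans $\PP^n$ and $\phi$ is multilinear, this quadric is nonzero
  for all $\Gamma$ in a nonempty open subset of $X^k$.  Lemma~\ref{l:open} now
  forces $\qp(X) > k$.
\end{proof}

Green's $K_{p,1}$-Theorem, Theorem~3.c.1 in \cite{Gre}, is an input to the
earlier proofs of Theorem~\ref{t:5}.  Here it is a consequence.

\begin{corollary}
  A non-degenerate irreducible complex subvariety $X \subseteq \PP^n$
  satisfies $\ell(X) \leqslant c$, with equality only if it has minimal
  degree.  If $\ell(X) = c-1$ and $\deg(X) \geqslant c+3$, then $X$ has
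  codimension one in a variety of minimal degree.
\end{corollary}

\begin{proof}
  Combine Theorem~\ref{t:2} with Lemma~\ref{l:bound} and
  Theorem~\ref{t:conic}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
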